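\documentclass[twocolumn,amsmath,amssymb]{revtex4}
\usepackage{bm}

\begin{document}
\title{A baryon--meson sum rule for $\Lambda_{b}\to pK^{-}$ and $p\pi^{-}$ decays\\ in general flavor changing $Z^{\prime}$ models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we determine the rates of $\Lambda_b\to ph^-$ ($h=K,\pi$) in the factorization approximation for a flavor changing $Z'$ boson with arbitrary couplings. We find the sum rule $Br(\Lambda_b\to ph^-)=W_S\,Br(\bar B^0\to\pi^+h^-)+W_P\,Br(\bar B^0\to\rho^+h^-)$, whose positive weights contain only masses, lifetimes and form factors. It holds for all chiralities and phases of the couplings, and for any other set of four-quark operators. The meson data thus fix the baryon rates and $CP$ asymmetries. With central form factors we obtain $A_{CP}(pK^-)=(-4.3\pm1.7)\%$, which is compatible with experiment, and $Br(p\pi^-)/Br(pK^-)=0.40\pm0.03$, which is $4.7\sigma$ below the measured $0.81\pm0.08$. The gap is still $3.0\sigma$ when the one form factor ratio involved is raised from $0.44$ to $1$. Hence no $Z'$ couplings, including the ranges proposed earlier, describe the baryon and meson data together in this approximation. Without assuming factorization, we show that spectator dependent amplitudes of relative size at least $0.17\pm0.03$ are required ($0.11\pm0.04$ for the raised ratio), whatever the new physics is.
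\end{abstract}

\maketitle

\section{Introduction}

The charmless decays $\Lambda_b\to pK^-$ and $p\pi^-$ test the transitions $b\to s\bar uu$ and $b\to d\bar uu$ inside a baryon, and they may receive contributions from new physics (NP) beyond the standard model (SM). Their measured branching ratios \cite{PDG} and direct $CP$ asymmetries \cite{LHCb24} are
\begin{align}
\mathcal B_{pK}&=(5.5\pm1.0)\times10^{-6},\nonumber\\
\mathcal B_{p\pi}&=(4.6\pm0.8)\times10^{-6},\nonumber\\
A_{pK}&=(-1.1\pm0.8)\%,\quad A_{p\pi}=(0.2\pm0.9)\%.
\label{data}
\end{align}
The production uncertainty cancels in $R=\mathcal B_{p\pi}/\mathcal B_{pK}$. The CDF value $0.66\pm0.14\pm0.08$ \cite{CDF} and the LHCb value $0.86\pm0.08\pm0.05$ \cite{LHCb12} have the weighted average
\begin{equation}
R_{\rm exp}=0.809\pm0.081 .
\label{Rexp}
\end{equation}

In the SM, these modes have been studied with generalized factorization \cite{HG}, QCD factorization \cite{ZKW,ZWK} and perturbative QCD \cite{Han}; see Ref.~\cite{review} for a review. Wang, Huang and Li \cite{WHL} added a flavor changing $Z'$ boson \cite{LP} to the factorized amplitudes. For two patterns of couplings, each with two strengths, they found the ranges of the new weak phase that reproduce the CDF branching ratios. Right-handed flavor changing couplings were omitted, and the results depend on the calculated SM penguin amplitudes.

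Here we remove these restrictions by expressing the baryon rates through measured $B$ meson rates. The closest earlier result is that of Zhu, Ke and Wei \cite{ZKW}, who related $\Lambda_b\to pK^-$ to $\bar B^0\to\pi^+K^-$ alone. Their relation uses one coefficient for both partial waves and predicts equal $CP$ asymmetries, which now differ by about $8\sigma$. Baryon--meson sum rules that survive NP are known for $b\to c\tau\bar\nu$ \cite{Blanke} and $b\to s\nu\bar\nu$ \cite{KMS}, and they are the model for ours. The parity selection rules that we use are familiar from $B$ decays \cite{BN} and from decays into an axion \cite{axion}. To our knowledge, the nonleptonic sum rule and its consequences have not been given before.

In Section II we derive the sum rule, together with an inequality that does not rely on factorization. In Section III we apply both to a general $Z'$ model and compare them with the data. We conclude in Section IV.

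\section{$\Lambda_b\to pK^-$, $p\pi^-$ and the related $B$ decays}

Let $D=s$ for $h=K$ and $D=d$ for $h=\pi$. We consider the three decays $H_b\to Xh^-$ with
\[
(H_b,X)=(\Lambda_b,p),\quad(\bar B^0,\pi^+),\quad(\bar B^0,\rho^+).
\]
In the factorization approximation the spectators pass into $X$, and $h^-$ is formed from the pair $D\bar u$ with momentum $q$.

We first find the most general amplitude. By Fierz transformations, any operator of dimension six built from $\bar D,b,\bar u,u$ is a sum of products $(\bar u\Gamma_1b)(\bar D\Gamma_2u)$ of two color singlets or two color octets. The octets have no factorized matrix element. For the singlets, parity and Lorentz invariance leave only
\begin{align}
\langle h^-|\bar D\gamma_\mu\gamma_5u|0\rangle&=-if_hq_\mu,\nonumber\\
\langle h^-|\bar D\gamma_5u|0\rangle&=-if_h\frac{m_h^2}{m_D+m_u}.
\label{fh}
\end{align}
A tensor current does not contribute, since one momentum cannot form an antisymmetric tensor. The other bilinear is then a vector or axial current contracted with $q^\mu$, or a scalar or pseudoscalar density. Between $H_b$ and $X$ the equations of motion give
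\begin{align}
q^\mu\langle\bar u\gamma_\mu b\rangle&=(m_b-m_u)\langle\bar ub\rangle,\nonumber\\
q^\mu\langle\bar u\gamma_\mu\gamma_5 b\rangle&=-(m_b+m_u)\langle\bar u\gamma_5b\rangle .
\label{eom}
\end{align}
Therefore every such Hamiltonian leads to
\begin{equation}
\mathcal A=i\frac{G_F}{\sqrt2}f_h\,q^\mu
\langle X|\bar u\gamma_\mu(c_V^h-c_A^h\gamma_5)b|H_b\rangle ,
\label{univ}
\end{equation}
with two complex numbers $c_V^h$, $c_A^h$ that are \emph{the same for the three decays}. For example, in the SM and in the usual notation,
\begin{align}
c_V^h&=\lambda_ua_1-\lambda_t\,[a_4+a_{10}+R_1(a_6+a_8)],\nonumber\\
c_A^h&=\lambda_ua_1-\lambda_t\,[a_4+a_{10}-R_2(a_6+a_8)],
\label{SM}
\end{align}
where $\lambda_i=V_{ib}V_{iD}^*$ and
\begin{equation}
R_{1,2}=\frac{2m_h^2}{(m_b\mp m_u)(m_D+m_u)} .
\end{equation}
We shall not need the values of the $a_i$.

Equation (\ref{univ}) also covers the form factor term of QCD factorization \cite{BBNS,BN,ZWK}. Its vertex, penguin loop and dipole corrections are computed from $b\to uh^-$ with on-shell $b$ and $u$ quarks, without reference to the spectators. This transition has just two invariant amplitudes, $\bar ub$ and $\bar u\gamma_5b$, so at any order these corrections only change $c_V^h$ and $c_A^h$. Hard spectator scattering, annihilation and $W$ exchange are not of this form. We call such terms spectator dependent. Their neglect, as in Ref.~\cite{WHL}, is what we mean by the factorization approximation. We restore them at the end of this section.

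The required matrix elements define the standard form factors $f_0$, $g_0$ \cite{FY,DLM} and $F_0$, $A_0$ \cite{BZ}, all taken at $q^2=m_h^2$:
\begin{align}
q^\mu\langle p|\bar u\gamma_\mu b|\Lambda_b\rangle&=m_-f_0\,\bar u_pu_{\Lambda_b},\nonumber\\
q^\mu\langle p|\bar u\gamma_\mu\gamma_5 b|\Lambda_b\rangle&=-m_+g_0\,\bar u_p\gamma_5u_{\Lambda_b},\nonumber\\
q^\mu\langle \pi^+|\bar u\gamma_\mu b|\bar B^0\rangle&=(m_B^2-m_\pi^2)F_0,\nonumber\\
q^\mu\langle \rho^+|\bar u\gamma_\mu\gamma_5 b|\bar B^0\rangle&=2im_\rho(\epsilon^*\!\cdot q)A_0,
\label{ff}
\end{align}
with $m_\pm=m_{\Lambda_b}\pm m_p$. The axial current has no $B\to\pi$ matrix element, by parity. The $B\to\rho$ matrix element of the vector current is proportional to $\varepsilon_{\mu\nu\alpha\beta}\epsilon^{*\nu}p_B^\alpha p_\rho^\beta$, which vanishes on contraction with $q^\mu$. Thus $\pi^+h^-$ depends only on $c_V^h$ and $\rho^+h^-$ only on $c_A^h$, while the baryon amplitude is
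\begin{equation}
i\frac{G_F}{\sqrt2}f_h\,\bar u_p\left(c_V^hm_-f_0+c_A^hm_+g_0\gamma_5\right)u_{\Lambda_b}.
\end{equation}
Its two terms are the $S$ wave and the $P$ wave.

We define
\begin{align}
s_\pm&=m_\pm^2-m_h^2,\nonumber\\
\Delta_X&=(m_B^2-m_X^2-m_h^2)^2-4m_X^2m_h^2 .
\end{align}
The spin sums are
\begin{align}
\tfrac12\sum|\bar u_p(a+b\gamma_5)u_{\Lambda_b}|^2&=s_+|a|^2+s_-|b|^2,\nonumber\\
\sum|2m_\rho\,\epsilon^*\!\cdot q|^2&=\Delta_\rho ,
\label{spin}
\end{align}
and the final momenta are $p_{cm}=\sqrt{s_+s_-}/(2m_{\Lambda_b})$ and $\sqrt{\Delta_X}/(2m_B)$. Using $\Gamma=p_{cm}\overline{|\mathcal A|^2}/(8\pi m_{H_b}^2)$ and $N_h=G_F^2f_h^2/(32\pi)$, we obtain
\begin{widetext}
\begin{align}
Br(\Lambda_b\to ph^-)&=N_h\frac{\tau_{\Lambda_b}}{m_{\Lambda_b}^3}\sqrt{s_+s_-}
\left[m_-^2s_+f_0^2\,|c_V^h|^2+m_+^2s_-g_0^2\,|c_A^h|^2\right],\nonumber\\
Br(\bar B^0\to\pi^+h^-)&=N_h\frac{\tau_B}{m_B^3}\,\Delta_\pi^{1/2}(m_B^2-m_\pi^2)^2F_0^2\,|c_V^h|^2,\qquad
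Br(\bar B^0\to\rho^+h^-)=N_h\frac{\tau_B}{m_B^3}\,\Delta_\rho^{3/2}A_0^2\,|c_A^h|^2 .
\label{rates}
\end{align}
Eliminating $|c_V^h|^2$ and $|c_A^h|^2$ gives our main result,
\begin{equation}
Br(\Lambda_b\to ph^-)=W_S^h\,Br(\bar B^0\to\pi^+h^-)+W_P^h\,Br(\bar B^0\to\rho^+h^-),
\label{SR}
\end{equation}
where $W_S^h=k_S^h\,(f_0/F_0)^2$, $W_P^h=k_P^h\,(g_0/A_0)^2$ and
\begin{equation}
k_S^h=\frac{\tau_{\Lambda_b}m_B^3}{\tau_Bm_{\Lambda_b}^3}\,
\frac{m_-^2\,s_+^{3/2}s_-^{1/2}}{(m_B^2-m_\pi^2)^2\Delta_\pi^{1/2}},\qquad
k_P^h=\frac{\tau_{\Lambda_b}m_B^3}{\tau_Bm_{\Lambda_b}^3}\,
\frac{m_+^2\,s_+^{1/2}s_-^{3/2}}{\Delta_\rho^{3/2}} .
\label{k}
\end{equation}
\end{widetext}
The Wilson coefficients, CKM elements, quark masses, decay constants and strong phases have all dropped out. No flavor symmetry has been used.

The $CP$ conjugate decays have their own coefficients but the same form factors, so they obey Eq.~(\ref{SR}) with the same weights. We write the branching ratio as $\mathcal B_f(1+A_f)$ for the $b$ decay and $\mathcal B_f(1-A_f)$ for the $\bar b$ decay. The sum and difference of the two relations give the predictions
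\begin{align}
\mathcal B^0_{ph}&=W_S^h\mathcal B_{\pi h}+W_P^h\mathcal B_{\rho h},\label{B0}\\
A^0_{ph}&=x_hA_{\pi h}+(1-x_h)A_{\rho h},\label{A0}
\end{align}
where $x_h=W_S^h\mathcal B_{\pi h}/\mathcal B^0_{ph}$ lies between 0 and 1. The baryon asymmetry therefore lies between the two meson asymmetries for any form factors. The relation of Ref.~\cite{ZKW} is the special case $c_V^h=c_A^h$, which by Eq.~(\ref{SM}) fails already in the SM.

Finally, we drop the factorization approximation. By Eq.~(\ref{spin}), the exact baryon amplitude can always be represented by a complex vector $\bm b=(S,P)$ with $|\bm b|^2=Br(\Lambda_b\to ph^-)$. From the exact meson amplitudes we form a vector $\bm m$ whose components have squared moduli $W_S^hBr(\pi^+h^-)$ and $W_P^hBr(\rho^+h^-)$. Phase conventions are chosen so that Eq.~(\ref{univ}) would give $\bm b=\bm m$. All terms of that form, from the SM or from NP, then cancel in $\bm b-\bm m$. With bars denoting the conjugate decays, the relative size of the remaining spectator dependent terms is
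\begin{equation}
\epsilon_h^2=\frac{|\bm b-\bm m|^2+|\bar{\bm b}-\bar{\bm m}|^2}{|\bm m|^2+|\bar{\bm m}|^2}.
\end{equation}
Here $|\bm b|^2,|\bar{\bm b}|^2=\mathcal B_{ph}(1\pm A_{ph})$ and $|\bm m|^2,|\bar{\bm m}|^2=\mathcal B^0_{ph}(1\pm A^0_{ph})$. We apply $|\bm b-\bm m|^2\ge(|\bm b|-|\bm m|)^2$ to both terms and use $\sqrt{1\pm\sin\chi}=\cos\frac\chi2\pm\sin\frac\chi2$ for $|\chi|\le\pi/2$. This gives
\begin{equation}
\epsilon_h^2\ge1+t_h^2-2t_h\cos\theta_h\ge(1-t_h)^2,
\label{ineq}
\end{equation}
where
\begin{align}
t_h&=(\mathcal B_{ph}/\mathcal B^0_{ph})^{1/2},\nonumber\\
\theta_h&=\tfrac12(\arcsin A_{ph}-\arcsin A^0_{ph}).
\end{align}
The first inequality is saturated when $\bm b$ and $\bar{\bm b}$ are positive multiples of $\bm m$ and $\bar{\bm m}$, so it is the best bound that these rates can give.

Let $\epsilon=\max(\epsilon_\pi,\epsilon_K)$ and $R^0=\mathcal B^0_{p\pi}/\mathcal B^0_{pK}$. Equation (\ref{ineq}) implies $t_\pi\le1+\epsilon$ and $t_K\ge1-\epsilon$. Since $t_\pi=t_K\sqrt{R/R^0}$, we find
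\begin{equation}
\epsilon\ge\epsilon_{\min}=\frac{\sqrt{R}-\sqrt{R^0}}{\sqrt{R}+\sqrt{R^0}} .
\label{eps}
\end{equation}

\section{Numerical analysis in a general flavor changing $Z'$ model}

Let the $Z'$ have complex couplings $g^{L,R}_{Db}$ to $\bar D\gamma^\mu P_{L,R}b$ and real couplings $g_u^{L,R}$ to $\bar u\gamma^\mu P_{L,R}u$. Its exchange gives
\begin{equation}
\mathcal H^{Z'}_{eff}=\frac{G_F}{\sqrt2}\sum_{I,J=L,R}z_{IJ}(\bar Db)_I(\bar uu)_J+{\rm h.c.},
\end{equation}
where the subscripts $L,R$ on the currents mean $V\mp A$ and $z_{IJ}=\sqrt2\,g^I_{Db}g^J_u/(4G_FM_{Z'}^2)$. The model of Ref.~\cite{WHL} has $z_{RL}=z_{RR}=0$ and, up to an overall sign, $z_{LL}=4|\lambda_t|\xi_De^{i\phi_D^L}$. Its Case I is $z_{LR}=z_{LL}$ and its Case II is $z_{LR}=0$.

At lowest order, the Fierz transformation and Eqs.~(\ref{fh}) and (\ref{eom}) give
\begin{align}
3\,\delta c_V^h&=z_{LL}-z_{RR}+R_1(z_{LR}-z_{RL}),\nonumber\\
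3\,\delta c_A^h&=z_{LL}+z_{RR}-R_2(z_{LR}+z_{RL}).
\end{align}
Renormalization group running and loops of other quark flavors modify these shifts, but preserve Eq.~(\ref{univ}) and hence the sum rule. For $g_u^L=g_u^R\ne0$ we have $\delta c_V^h\propto(1+R_1)(g^L_{Db}-g^R_{Db})$ and $\delta c_A^h\propto(1-R_2)(g^L_{Db}+g^R_{Db})$, which are independent for $R_2\neq1$. A general $Z'$ can therefore move the two meson rates separately, and neither can be omitted from Eq.~(\ref{SR}).

One consequence needs no numerical input. Let $\mu_f=\mathcal B_f/\mathcal B_f^{\rm SM}$. Dividing Eq.~(\ref{B0}) by its SM version, we get
\begin{equation}
\mu_{ph}=x_h^{\rm SM}\mu_{\pi h}+(1-x_h^{\rm SM})\mu_{\rho h}\le\max(\mu_{\pi h},\mu_{\rho h}).
\end{equation}
Raising the SM values of Ref.~\cite{WHL} to the CDF central values requires $\mu_{pK}=5.6/2.73\simeq2.1$ and $\mu_{p\pi}=3.5/1.36\simeq2.6$. Any $Z'$ that does this enhances one of the corresponding meson modes by at least the same factor.

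For the numerical analysis we take $m_{\Lambda_b}=5.6196$, $m_B=5.2797$, $m_p=0.9383$, $m_\rho=0.7753$, $m_K=0.4937$ and $m_\pi=0.1396$ in GeV, and $\tau_{\Lambda_b}/\tau_B=0.97$ \cite{PDG}. Equation (\ref{k}) gives
\begin{align}
k_S^\pi&=1.076,& k_P^\pi&=1.148,\nonumber\\
k_S^K&=1.071,& k_P^K&=1.157.
\end{align}
The meson data are listed in Table~\ref{tab1}. For $\rho\pi$ we need only the mode in which the pion is emitted. It is the fraction $\frac12(1-\Delta C-A_{CP}C)$ of the sum over both charges, $(23.0\pm2.3)\times10^{-6}$. Here $\Delta C=0.27\pm0.06$, $A_{CP}$ and $C$ are the parameters of the time dependent $\rho\pi$ analysis, and the product $A_{CP}C$ is negligible \cite{PDG}.

\begin{table}[b]
\caption{\label{tab1}The meson data \cite{PDG}. For $\pi^+\pi^-$, $A_f=-C_{\pi\pi}$.}
\begin{tabular}{c|cc}
\hline
Mode&$10^6\,\mathcal B_f$&$A_f$\\
\hline
$\bar B^0\to\pi^+\pi^-$&$5.37\pm0.20$&$0.314\pm0.030$\\
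$\bar B^0\to\rho^+\pi^-$&$8.4\pm1.1$&$-0.08\pm0.08$\\
$\bar B^0\to\pi^+K^-$&$20.0\pm0.4$&$-0.0831\pm0.0031$\\
$\bar B^0\to\rho^+K^-$&$7.0\pm0.9$&$0.20\pm0.11$\\
\hline
\end{tabular}
\end{table}

Between $q^2=m_\pi^2$ and $m_K^2$ each form factor rises by about $2\%$ or less. We therefore evaluate their ratios at $q^2=0$ and assign an additional $4\%$ error to $R^0$. Then
\begin{align}
10^6\,\mathcal B^0_{p\pi}&=(f_0/F_0)^2\,(5.78+9.64\,y),\nonumber\\
10^6\,\mathcal B^0_{pK}&=(f_0/F_0)^2\,(21.42+8.10\,y),
\label{num}
\end{align}
with
\begin{equation}
y=\left(\frac{g_0F_0}{f_0A_0}\right)^2 .
\end{equation}
The poorly known normalization $f_0/F_0$ cancels in $R^0$ and in both asymmetries, which depend on $y$ alone.

At large recoil $g_0=f_0$ up to power corrections \cite{FY}. In agreement with this, light-cone sum rules give $0.14\pm0.03$ for both \cite{KKMW}, and the light-front model used in Ref.~\cite{WHL} gives $f_0=0.1131$ and $g_0=0.1112$ \cite{WKL}. With $g_0=f_0$, the values $F_0=0.235\pm0.019$ \cite{LMD} and $A_0=0.356\pm0.042$ \cite{BSZ} yield our central value $y=0.44$. The older values $F_0=0.258$ and $A_0=0.303$ \cite{BZ} yield $y=0.73$. As the upper end of the range we take $y=1$, which would need $g_0/f_0\simeq1.5$ or $1.2$, respectively. The lattice results of Ref.~\cite{DLM}, extrapolated to $q^2=0$, have $g_0<f_0$ with large errors and would lower $y$. The new lattice calculation \cite{Meinel}, which we have not used, may determine $y$ more precisely.

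We propagate the experimental errors linearly and treat them as uncorrelated. If $r_\pi$ and $r_\rho$ are the relative errors of $\mathcal B_{\pi h}$ and $\mathcal B_{\rho h}$, and $\bar x_h=1-x_h$, then
\begin{align}
(\delta\mathcal B^0_{ph}/\mathcal B^0_{ph})^2&=x_h^2r_\pi^2+\bar x_h^2r_\rho^2,\nonumber\\
(\delta A^0_{ph})^2&=x_h^2\,\delta A_{\pi h}^2+\bar x_h^2\,\delta A_{\rho h}^2\nonumber\\
&\quad+x_h^2\bar x_h^2(A_{\pi h}-A_{\rho h})^2(r_\pi^2+r_\rho^2).
\end{align}
The results are collected in Table~\ref{tab2}. They apply to every $Z'$ model that reproduces Table~\ref{tab1}. From them we find the following.

\begin{table*}
\caption{\label{tab2}Predictions of the sum rule for arbitrary $Z'$ couplings, with the deviations from experiment in parentheses. The last column is the bound (\ref{eps}), which does not assume factorization.}
\begin{ruledtabular}
\begin{tabular}{ccccc}
$y$&$R$&$A_{pK}$ (\%)&$A_{p\pi}$ (\%)&$\epsilon_{\min}$\\
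\hline
0.44&$0.401\pm0.030$ $(4.7\sigma)$&$-4.3\pm1.7$ $(1.7\sigma)$&$14.7\pm4.0$ $(3.5\sigma)$&$0.17\pm0.03$\\
0.73&$0.469\pm0.042$ $(3.7\sigma)$&$-2.2\pm2.5$ $(0.4\sigma)$&$9.8\pm4.8$ $(2.0\sigma)$&$0.14\pm0.03$\\
1&$0.522\pm0.052$ $(3.0\sigma)$&$-0.5\pm3.1$ $(0.2\sigma)$&$6.8\pm5.3$ $(1.2\sigma)$&$0.11\pm0.04$\\
\hline
Experiment&$0.809\pm0.081$&$-1.1\pm0.8$&$0.2\pm0.9$&\\
\end{tabular}
\end{ruledtabular}
\end{table*}

(i) The central values of the $\pi h$ and $\rho h$ asymmetries have opposite signs, so they partly cancel in the baryon. For $pK^-$, the $8\sigma$ discrepancy of the one-mode relation is reduced to $1.7\sigma$ or less. For $p\pi^-$ the cancellation is incomplete at the central $y$. A cancellation between partial waves was proposed in Ref.~\cite{Han}, where perturbative QCD gives $S$ and $P$ wave asymmetries of $0.17$ and $-0.06$ for $p\pi^-$. The sum rule identifies these quantities with $A_{\pi\pi}$ and $A_{\rho\pi}$, whose central values have the same signs.

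(ii) On $0\le y\le1$, both $R^0$ and its error are largest at $y=1$. The measured ratio is therefore too large by $3.0\sigma$ or more in the whole range. Its central value would need $y\simeq3.7$, or $g_0/f_0\simeq2.9$ for the central meson form factors. This conclusion holds for independent $b\to s$ and $b\to d$ couplings of any strength, chirality and phase.

(iii) In particular, the ranges of $(\xi_s,\phi_s^L)$ and $(\xi_d,\phi_d^L)$ in Ref.~\cite{WHL} contain no joint solution for the baryon and meson data, in Case I or in Case II. With the baryon form factors of that paper held fixed, Eq.~(\ref{num}) replaces the whole dependence on the couplings by
\begin{align}
\mathcal B^0_{pK}&=(5.8\pm0.8)\times10^{-6},\nonumber\\
\mathcal B^0_{p\pi}&=(2.3\pm0.3)\times10^{-6},
\end{align}
where the errors include those of $F_0$ and $A_0$. The second value is half the measured one. Rescaling the baryon form factors to fit it doubles the first as well.

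(iv) The discrepancy in $R$ can be checked without the $\rho$ data. The derivation of Eq.~(\ref{SR}) applies equally to $\bar B_s^0\to K^+h^-$ and $K^{*+}h^-$. Dropping the positive $K^{*+}K^-$ term from the denominator gives, up to mass effects of a few percent,
\begin{equation}
R^0\le\frac{\mathcal B(\bar B_s^0\to K^+\pi^-)+y'\,\mathcal B(\bar B_s^0\to K^{*+}\pi^-)}{\mathcal B(\bar B_s^0\to K^+K^-)},
\end{equation}
where $y'$ is the corresponding ratio $W_P/W_S$, of order one. The three branching ratios are $5.9\pm0.7$, $2.9\pm1.1$ and $27.2\pm2.3$ in units of $10^{-6}$ \cite{PDG}. Even $y'=2$ gives $R^0\le0.43\pm0.09$. Correcting for the $B_s$ width difference would lower this bound slightly.

These results also hold for vanishing $Z'$ couplings. They are thus neither evidence for NP nor an upper limit on the couplings. They show that a $Z'$, or a charm loop that is blind to the spectators, cannot repair the factorized description. If the data are confirmed, spectator dependent terms of at least the size $\epsilon_{\min}$ must be present in the baryon or the meson amplitudes. If the tree dominated $p\pi^-$ rate obeys the sum rule ($t_\pi=1$), Eq.~(\ref{ineq}) gives the stronger bound $\epsilon_K\ge1-\sqrt{R^0/R}\simeq0.30$ at $y=0.44$.

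Corrections of this size are plausible in QCD, and weak annihilation in $B\to\pi K$ \cite{BBNS,BN} is a natural candidate. A $Z'$ could also contribute to the spectator dependent terms, but such effects lie outside the calculation of Ref.~\cite{WHL}. Since Eq.~(\ref{Rexp}) rests on early data, a new measurement of $R$ would be the most useful check.

\section{Conclusions}

We have studied $\Lambda_b\to pK^-$ and $p\pi^-$ for arbitrary flavor changing $Z'$ couplings. In the factorization approximation, each rate is a positive combination of the $\bar B^0\to\pi^+h^-$ and $\rho^+h^-$ rates, with weights that do not depend on the weak Hamiltonian. This sum rule accommodates the small $CP$ asymmetry of $pK^-$. For $y$ between $0.44$ and $1$, it predicts $Br(p\pi^-)/Br(pK^-)$ between $0.40$ and $0.52$, which is $4.7\sigma$ to $3.0\sigma$ below the measurement. Within this approximation, no choice of $Z'$ couplings removes the difference while keeping the meson rates at their measured values. Beyond it, the same data require spectator dependent amplitudes of relative size at least $0.17\pm0.03$ for $y=0.44$ and $0.11\pm0.04$ for $y=1$. These terms must be included before $Z'$ couplings can be extracted from the baryon and meson modes together.

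\end{document}
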